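\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathrm{n}}
\newcommand{\nb}{\bar{\mathrm{n}}}
\newcommand{\ay}{\mathrm{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Sharp bounds and an asymptotic formula for the shifted convolution problem in mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t(n)$ be the Hecke eigenvalues of a fixed holomorphic or non-holomorphic cusp form for the full modular group. We prove that
\[
\sum_{f\sim F}\sum_{n\sim N}\Big|\sum_{l\sim L}t(n+l)t(n+l+f)\Big|^{2}\ll NLF+N^{2}\log\big(1+LN^{-1/2}\big)
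\]
for all $F\geq1$ and $1\leq L\leq N$. This settles a conjecture of Suvitie, and for short intervals it improves the conjectured bound by a power of $N$. In particular there is square-root cancellation in mean, for every $L$, as soon as $F\geq N^{1/2}$. For $N^{1/2+\varepsilon}\leq F\leq N$ and $L\leq N^{1-\varepsilon}$ we obtain an asymptotic formula. \\ \\
\textbf{Mathematics Subject Classification (2020):} Primary 11F30; Secondary 11F70, 11F72. \\
\textbf{Keywords:} Shifted convolution sums, Kirillov model, spectral theory.
\end{abstract}

\section{Introduction}

Let $t(n)$ be the Hecke eigenvalues of a fixed cusp form for $SL_2(\Z)$, which may be holomorphic or non-holomorphic. They are real, and we normalize them as usual, so that the Rankin--Selberg constant
\[
c=\lim_{x\to\infty}\frac1x\sum_{n\leq x}t(n)^2
\]
is finite and positive. The shifted convolution problem asks for cancellation in sums of $t(n)t(n+f)$. We consider such sums over short intervals, in mean square over the position of the interval and over the shift:
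\[
S(N,L,F)=\sum_{f\sim F}\sum_{n\sim N}\Big|\sum_{l\sim L}t(n+l)t(n+l+f)\Big|^{2}.
\]
Here $m\sim M$ means $M<m\leq 2M$. Square-root cancellation in the inner sum corresponds to the size $NLF$.

Jutila showed that
\begin{equation}\label{jut}
S(N,L,F)\ll (N+F)^{1+\varepsilon}NL\qquad(1\leq L\leq N);
\end{equation}
see \cite[Section 1]{Su} for the sources and applications of this bound. It has the expected strength only for $F\geq N^{1-\varepsilon}$. For holomorphic forms, and for the divisor function, Suvitie \cite{Su2} used explicit spectral decompositions to obtain a bound that reflects the size of $F$. The non-holomorphic case was left open.

\begin{conj}[{\cite[Conjecture 1.1]{Su}, \cite{Su2}}]\label{con}
For a non-holomorphic cusp form, $1\leq L\leq N$ and $1\leq F\ll N^{1-\varepsilon}$,
\begin{equation}\label{conjbound}
S(N,L,F)\ll N^{2+\varepsilon}+N^{1+\varepsilon}LF.
\end{equation}
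\end{conj}

In \cite{Su} she applied Jutila's circle method and proved
\begin{equation}\label{suv}
S(N,L,F)\ll N^{2+\varepsilon}F^{1/2}+N^{1+\varepsilon}LF\qquad(L\leq N^{1-\varepsilon},\ F\ll N^{2/5}).
\end{equation}
To our knowledge \eqref{jut}, \eqref{suv} and, for holomorphic forms, \eqref{conjbound} are the best non-trivial bounds available for $S(N,L,F)$. Related mean values of long sums were studied by Ivi\'c and Motohashi \cite{IM} for the divisor function, and by Nordentoft, Petridis and Risager \cite{NPR} for holomorphic forms.

In this paper we prove Conjecture \ref{con} without any restriction on $F$, and we replace $N^{2+\varepsilon}$ by $N^2\log(1+LN^{-1/2})$, which is at most $N^{3/2}L$. We also show that $S(N,L,F)$ is asymptotic to $c^2NLF$ when $N^{1/2+\varepsilon}\leq F\leq N$ and $L\leq N^{1-\varepsilon}$ is an integer. Both results appear to be new for holomorphic forms too.

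\section{Results}

Implied constants may depend on the cusp form, on $\varepsilon$ and on fixed test functions. We put $e(x)=e^{2\pi ix}$ and $\hat V(\xi)=\int V(x)e(-x\xi)\,dx$.

Following Motohashi \cite{Mo} and Blomer and Harcos \cite{BH}, we realize weighted shifted convolution sums as Fourier coefficients of a function on $X=SL_2(\Z)\backslash SL_2(\R)$. We give $X$ its invariant probability measure and write
\[
\nn(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad
\ay(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\nb(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
To each smooth $K(z,h)$ with compact support in $\{z>0,\ z+h>0\}$ we attach in Section \ref{cusp} a smooth function $\Phi_K$ on $X$ such that
\begin{gather}
\Phi_K(\nn(\alpha)\ay(y))=y\sum_{f\in\Z}e(f\alpha)\sum_{n}t(n)t(n+f)K(ny,fy),\label{four}\\
\int_X\Phi_K=c\int_0^\infty K(z,0)\,dz.\label{mean}
\end{gather}
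Let $\Phi_K^0$ be $\Phi_K$ minus its mean value.

Let $\eta>0$ be a small constant, which depends only on the cusp form and is fixed in Section \ref{pfnorm}. For $0<L,F\leq N$ we say that $K$ is \emph{of type} $(N,L,F)$ if
\[
\partial_z^i\partial_h^jK\ll_{i,j}L^{-i}F^{-j}\qquad(i,j\geq0),
\]
and if on the support of $K$ we have $z\asymp N$, $h\ll F$ and $|h|\leq\eta z$, with $z$ confined to an interval of length $O(L)$.

\begin{lem}\label{norm}
If $K$ is of type $(N,L,F)$, then $\|\Phi_K^0\|_{L^2(X)}^2\ll LF$.
\end{lem}

When $L\geq N^{1/2}$ and $LF\geq N$, the function $\Phi_K$ varies slowly along $\nb(u)$. The mean square of \eqref{four} is then controlled directly by Lemma \ref{norm}, and neither Kloosterman sums nor the spectral large sieve are needed. Shorter intervals are reached by positivity. Both steps are contained in the next lemma.

Fix a smooth real function $\omega$ supported in $[1/2,9]$ and equal to $1$ on $[1,8]$. For $1\leq y\leq2$ put $b_y(n)=t(n)\omega(ny/N)$ and
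\begin{align*}
A_y(f,\beta)&=\sum_nb_y(n)b_y(n+f)e(n\beta),\\
A_y^0(f,\beta)&=A_y(f,\beta)-c\,\mathbf 1_{f=0}\int\omega(zy/N)^2e(z\beta)\,dz.
\end{align*}

\begin{lem}\label{freq}
Let $F\geq1$, $\max(F,N^{1/2})\leq\eta N/12$ and $B\geq 1/N$. Then
\[
J(F,B):=\int_1^2\sum_{|f|\leq F}\int_{-B}^{B}|A_y^0(f,\beta)|^2\,d\beta\,dy\ll NB\big(F+\min(NB,N^{1/2})\big).
\]
\end{lem}

For $f\geq0$ we write
\[
\Delta_f^*(x,L)=\sum_{x<n\leq x+L}t(n)t(n+f),\qquad \Delta_f(x,L)=\Delta_f^*(x,L)-cL\,\mathbf 1_{f=0}.
\]
Our main result is the following.

\begin{thm}\label{main}
For $N,F\geq1$ and $0<L\leq N$,
\begin{equation}\label{mainint}
\sum_{0\leq f\leq F}\int_N^{2N}|\Delta_f(x,L)|^2\,dx\ll NLF+N^2\log\big(1+LN^{-1/2}\big).
\end{equation}
If $1\leq L\leq N$, the same bound holds for $S(N,L,F)$. In particular Conjecture \ref{con} is true, and
\[
S(N,L,F)\ll NLF\qquad\text{whenever }F\geq N^{1/2}\text{ or }LF\geq N\log 2N.
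\]
\end{thm}

There is also a weighted form.

\begin{cor}\label{weighted}
Let $F\geq1$, $1\leq\ell\leq N$ and $0\leq M\leq2N$. Let $W_{n,f}$ be continuously differentiable on $I_n=(n+M,n+M+\ell]$, with $W_{n,f}\ll1$ and $W_{n,f}'\ll\ell^{-1}$. Then
\[
\sum_{f\sim F}\sum_{n\sim N}\Big|\sum_{m\in I_n}t(m)t(m+f)W_{n,f}(m)\Big|^2\ll N\ell F+N^2\log\big(1+\ell N^{-1/2}\big).
\]
\end{cor}

With $\ell\asymp\delta L$ this removes the term $N^{3+\varepsilon}(\delta L)^{-2}$ and the condition $F\ll\delta L$ from the weighted estimate in \cite[Theorem 2.5]{Su}.

We turn to the asymptotic formula. Fix real functions $W\in C_c^\infty(\R)$ and $V\in C_c^\infty(0,\infty)$, and let
\begin{equation}\label{kwv}
K(z,h)=W\Big(\frac{z-N}{L}\Big)V\Big(\frac hF\Big).
\end{equation}

\begin{lem}\label{normas}
For the kernel \eqref{kwv}, as $L/N\to0$ and $F/N\to0$,
\[
\|\Phi_K\|^2=\big(c^2\|V\|_2^2\|W\|_2^2+o(1)\big)LF.
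\]
\end{lem}

\begin{lem}\label{equi}
Let $0<\theta<1$ be fixed, and suppose that
\begin{equation}\label{hyp}
N^{1/2+\varepsilon}\leq F\ll L\leq N^{1-\varepsilon}.
\end{equation}
Then, as $N\to\infty$,
\begin{multline*}
\int_1^{1+\theta}\sum_fV\Big(\frac{fy}F\Big)^2\Big|\sum_nt(n)t(n+f)W\Big(\frac{ny-N}L\Big)\Big|^2dy\\
=\Big(\frac{\theta}{1+\theta}\,c^2\|V\|_2^2\|W\|_2^2+o(1)\Big)LF.
\end{multline*}
\end{lem}

These lemmas show that Theorem \ref{main} is sharp when $F$ is a little larger than $N^{1/2}$.

\begin{thm}\label{asym}
Let $N^{1/2+\varepsilon}\leq F\leq N$, and let $L$ be an integer with $1\leq L\leq N^{1-\varepsilon}$. Then, uniformly as $N\to\infty$,
\[
S(N,L,F)=(c^2+o(1))NLF.
\]
\end{thm}

\begin{rem}
Theorem \ref{main} saves a power of $N$ over \eqref{conjbound} when $L\leq N^{1/2-\varepsilon}$ and $LF\leq N^{1-\varepsilon}$. For $L=F$ it improves on the trivial bound $N^{1+\varepsilon}L^2F$ from $L\geq N^{1/4+\varepsilon}$ onwards, whereas \eqref{conjbound} requires $L\geq N^{1/3+\varepsilon}$.
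\end{rem}

\begin{rem}
One expects $S(N,L,F)\ll N^{1+\varepsilon}LF$ in all ranges. We obtain this for $F\geq\min(N^{1/2},N/L)$, and we have not been able to prove it for substantially smaller $F$. The case $F=1$, for all $L$, would imply by a dyadic decomposition the conjectured bound $\sum_{n\leq x}t(n)t(n+2)\ll x^{1/2+\varepsilon}$ for an individual sum.
\end{rem}

\begin{rem}
Several ingredients are adapted from earlier work. The estimate \eqref{triple} below is a form of the mean value bounds for triple products due to Good \cite{Go}, Jutila \cite{Ju} and Bernstein and Reznikov \cite{BR1}, and we use the test vector method of \cite{BR1}. Evaluating a quadruple integral in two ways, as in Lemma \ref{normas}, goes back to \cite{BR2}; see also \cite{Ad}. The positivity step in Lemma \ref{freq} is a majorant principle of the kind discussed in \cite[Chapter 7]{Mont}. Thickening a horocycle is Margulis's device; see \cite{EM}.
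\end{rem}

\section{Needed notation and auxiliary lemmas}

\subsection{Cusp forms}\label{cusp}

The facts quoted here can be found in \cite[Sections 2--4]{BH}, where $X$ is written as $PGL_2(\Z)\backslash PGL_2(\R)$. The group acts by right translation. We use the Lie algebra elements
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad H=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
and the Casimir operator $\Omega=-(H^2-H+ED)$.

Let $\pi\subset L^2(X)$ be the representation generated by our cusp form, and let $\frac14+\kappa_0^2\in\R$ be its Casimir eigenvalue. Every smooth vector $\phi=\phi_v$ of $\pi$ is determined by a smooth function $v$ on $\R\setminus\{0\}$, with
\begin{equation}\label{kir}
\phi_v(\nn(\alpha)\ay(y))=y^{1/2}\sum_{n\neq0}t(|n|)v(ny)e(n\alpha),\qquad \|\phi_v\|^2=c\int_\R|v(z)|^2dz.
\end{equation}
(The Kirillov function of \cite{BH} is $|z|^{1/2}v(z)$.) Every $v\in C_c^\infty(0,\infty)$ occurs. The action on $v$ is
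\begin{equation}\label{actv}
E=2\pi iz,\qquad H=z\partial_z+\tfrac12,\qquad D=\frac{i}{2\pi}\Big(z\partial_z^2+\partial_z+\frac{\kappa_0^2}{z}\Big).
\end{equation}
The function $\phi_v$ and its derivatives decay rapidly in the cusp, and $\|\phi_v\|_\infty$ is bounded by a constant times the $L^2$ Sobolev norm of order $3$.

For $K(z,h)=v_1(z+h)\overline{v_2(z)}$ with $v_1,v_2\in C_c^\infty(0,\infty)$ we define $\Phi_K=\phi_{v_1}\overline{\phi_{v_2}}$. By the kernel theorem, or by expanding in a double Fourier series, $K\mapsto\Phi_K$ extends uniquely to a continuous linear map from $C_c^\infty(\{z>0,z+h>0\})$ to the rapidly decreasing smooth functions on $X$. The following formulae, like \eqref{four} and \eqref{mean}, hold for products by \eqref{kir} and \eqref{actv}, and hence in general.

We have $\overline{\Phi_K}=\Phi_{K^*}$ with $K^*(z,h)=\overline{K(z+h,-h)}$. The elements $\nn(\alpha)$ and $\ay(y)$ send $K$ to $e(\alpha h)K$ and $yK(yz,yh)$. Further $E=2\pi ih$, $H=z\partial_z+h\partial_h+1$, and
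\begin{align}
D&=\frac i{2\pi}\Big(h\partial_h^2+2z\partial_z\partial_h-z\partial_z^2+2\partial_h-\partial_z-\frac{\kappa_0^2h}{z(z+h)}\Big),\notag\\
\Omega&=-\partial_z\,z(z+h)\,\partial_z-\frac{\kappa_0^2h^2}{z(z+h)}.\label{cas}
\end{align}
In particular, if $K$ is of type $(N,L,F)$, then
\begin{equation}\label{dk}
DK=\Big(\frac N{LF}+\frac N{L^2}\Big)K'\quad\text{with $K'$ of type $(N,L,F)$.}
\end{equation}

The orthogonal complement of the constants in $L^2(X)$ is a direct integral of irreducible representations $\sigma$, with respect to a measure $d\sigma$. Write the Casimir eigenvalue of $\sigma$ as $\frac14+\kappa^2$, $\kappa=\kappa_\sigma$. There are three kinds of $\sigma$:
\begin{itemize}
\item Maass cusp forms, with $\kappa>1$;
\item Eisenstein series, with $\kappa>0$ and $d\sigma$ a constant multiple of $d\kappa$;
\item holomorphic cusp forms of weight $k\geq12$, with $\kappa=i(k-1)/2$.
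\end{itemize}
A rapidly decreasing smooth $\Phi$ has a smooth component $\Phi_\sigma$ in every $\sigma$, and this component has a Kirillov function $\WW_\sigma(\Phi;h)$, $h\neq0$. The values $\WW_\sigma(\Phi;h)$ depend continuously on $\Phi$. Translating $\Phi$ by $\nn(\alpha)$ or $\ay(y)$ changes them into $e(\alpha h)\WW_\sigma(\Phi;h)$ or $\WW_\sigma(\Phi;yh)$. We normalize so that
\begin{equation}\label{planch}
\Big\|\Phi-\int_X\Phi\Big\|^2=\int\|\Phi_\sigma\|^2d\sigma,\qquad \|\Phi_\sigma\|^2=\int_\R|\WW_\sigma(\Phi;h)|^2\frac{dh}{|h|}.
\end{equation}

We identify $g\in X$ with the unimodular lattice $\Z^2g$ of row vectors. The bottom row of $\nn(\alpha)\ay(y)\nb(u)$ is $y^{-1/2}(u,1)$. In these coordinates the measure on $X$ is $3\pi^{-2}y^{-2}\,d\alpha\,dy\,du$.

\subsection{Some useful lemmas}

The lemmas of this section are standard, and we include short proofs.

\begin{lem}\label{trace}
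For a smooth function $\Phi$ on $X$,
\[
\int_1^2\int_0^1|\Phi(\nn(\alpha)\ay(y))|^2\,d\alpha\,dy\ll\|\Phi\|^2+\|D\Phi\|^2.
\]
\end{lem}

\begin{proof}
We have $|\Phi(g)|^2\ll\int_0^1(|\Phi|^2+|D\Phi|^2)(g\nb(u))\,du$. The resulting integral runs over a fixed compact set, which covers $X$ with bounded multiplicity.
\end{proof}

\begin{lem}\label{eis}
Let $\Phi$ be a fixed rapidly decreasing smooth function. If $\sigma$ is an Eisenstein representation with $0<\kappa\leq1$, then $\|\Phi_\sigma\|\ll_\Phi\kappa$.
\end{lem}

\begin{proof}
Up to a constant factor $\|\Phi_\sigma\|^2=\sum_{m\in\Z}|\langle\Phi,\mathcal E_m(\cdot,\frac12+i\kappa)\rangle|^2$. Here, with $\R^2$ identified with $\mathbb C$,
\[
2\zeta(2s)\mathcal E_m(g,s)=\sum_{0\neq w\in\Z^2g}(w/|w|)^{2m}|w|^{-2s}\qquad(\operatorname{Re}s>1).
\]
Let $\lambda$ be the length of a shortest non-zero vector of $\Z^2g$. Split the sum smoothly into a piece $|w|\ll1$ and pieces $|w|\asymp R=2^j\geq1$, and apply Poisson summation to the latter. The zero frequencies vanish unless $m=0$, and then form a geometric series with ratio $2^{2-2s}$. The other frequencies give $O((1+|m|)^3\lambda^{-3}R^{-1-2\operatorname{Re}s})$ for bounded $s$. Hence the continuation of the sum to $s=\frac12+i\kappa$ is $O((1+|m|)^3\lambda^{-3})$. Now use $1/\zeta(1+2i\kappa)\ll\kappa$, and integrate by parts four times along $SO(2)$ in the inner product.
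\end{proof}

\begin{lem}\label{ode}
Let $q(\tau)\ll e^{-2\tau}$ be a fixed continuous function on $[\tau_0,\infty)$, and put $I=[\tau_0,\tau_0+1]$. Let $\kappa>0$ and $p''+(\kappa^2-q)p=0$. Then, uniformly for $\tau\geq\tau_0$,
\[
p(\tau)\ll(1+\kappa^{-1})\|p\|_{L^2(I)},\qquad p'(\tau)\ll(1+\kappa)\|p\|_{L^2(I)}.
\]
If $\kappa\geq1$, there are constants $a^\pm$ such that
\[
p(\tau)=a^+e^{i\kappa\tau}+a^-e^{-i\kappa\tau}+O\Big(e^{-2\tau}\sup_{r\geq\tau}|p(r)|\Big),\qquad |a^\pm|\leq\limsup_{r\to\infty}|p(r)|.
\]
\end{lem}

\begin{proof}
Put $p_*=|p(\tau_0)|+|p'(\tau_0)|/(1+\kappa)$. We have
\[
p(\tau)=p(\tau_0)\cos\kappa(\tau-\tau_0)+p'(\tau_0)\frac{\sin\kappa(\tau-\tau_0)}\kappa+\int_{\tau_0}^\tau\frac{\sin\kappa(\tau-r)}\kappa q(r)p(r)\,dr.
\]
Since $|\sin\kappa x|/\kappa\leq(1+x)/(1+\kappa)$ for $x\geq0$, Gronwall's inequality gives $p(\tau)\ll(1+\tau-\tau_0)p_*$. Inserting this in the equation and in its derivative gives $p\ll(1+\kappa^{-1})p_*$ and $p'\ll(1+\kappa)p_*$. Moreover $p_*\ll\|p\|_{L^2(I)}$. For large $\kappa$ this holds because the integral above is $O(p_*/\kappa)$, and for bounded $\kappa\geq0$ it holds by compactness. The last assertion follows on writing $\int_{\tau_0}^\tau=\int_{\tau_0}^\infty-\int_\tau^\infty$.
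\end{proof}

\begin{lem}\label{lattice}
Suppose that the shortest non-zero vector of a unimodular planar lattice has length $\lambda$. A convex subset $\mathcal C$ of the disc $|w|\leq R$ contains
\[
\frac6{\pi^2}\operatorname{area}(\mathcal C)+O\Big(\frac R\lambda\log\Big(2+\frac R\lambda\Big)\Big)
\]
primitive vectors of the lattice.
\end{lem}

\begin{proof}
Since $\lambda\ll1$, we may assume that $R\geq\lambda$. In coordinates given by a reduced basis, $\mathcal C/m$ has diameter $O(R/(m\lambda))$. For $m\leq R/\lambda$ it therefore contains $m^{-2}\operatorname{area}(\mathcal C)+O(R/(m\lambda))$ non-zero lattice points, and for larger $m$ it contains none. Apply M\"obius inversion.
\end{proof}

\section{Proofs of our results}

\subsection{Proof of Lemma \ref{norm}}\label{pfnorm}

\emph{A differential equation.} The functional $K\mapsto\WW_\sigma(\Phi_K;1)$ is a distribution. Comparing the actions of $E$, we see that it annihilates all multiples of $h-1$. It is therefore obtained by applying a distribution $P_\sigma$ on $(0,\infty)$ to $K(\cdot,1)$. By \eqref{cas},
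\begin{equation}\label{leg}
-\big(z(z+1)P_\sigma'\big)'-\frac{\kappa_0^2}{z(z+1)}P_\sigma=\Big(\frac14+\kappa^2\Big)P_\sigma,
\end{equation}
so $P_\sigma$ is a smooth function. The action of $\ay(h)$ now gives
\begin{equation}\label{wp}
\WW_\sigma(\Phi_K;h)=\int_0^\infty K(z,h)P_\sigma(z/h)\,dz\qquad(h>0).
\end{equation}
If we put $P_\sigma(\sinh^2(\tau/2))=(\sinh\tau)^{-1/2}p_\sigma(\tau)$, then \eqref{leg} becomes
\[
p_\sigma''+(\kappa^2-q)p_\sigma=0,\qquad q(\tau)=-\frac{1/4+4\kappa_0^2}{\sinh^2\tau}.
\]
Fix $\tau_0\geq1$ such that $|q|\leq1$ on $[\tau_0,\infty)$. Define
\[
\eta=\cosh^{-2}(1+\tau_0/2),\qquad m_\sigma=\sup_{\tau\geq\tau_0+2}|p_\sigma(\tau)|.
\]

\emph{A mean value.} We claim that
\begin{equation}\label{triple}
\int_{|\kappa_\sigma|\leq T}m_\sigma^2\,d\sigma\ll T\quad(T\geq1),\qquad\sum_{\sigma\text{ holomorphic}}m_\sigma^2\ll1.
\end{equation}
Put $h(\tau)=\sinh^{-2}(\tau/2)$, and fix $v_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2+h(\tau_0)]$. Fix a smooth $w\geq0$ supported in $[0,1]$ with integral $1$. For $R\geq1$ let $v_2(z)=Rw(R(z-1))$ and $\Phi=\phi_{v_1}\overline{\phi_{v_2}}$. As $\phi_{v_1}$ is bounded,
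\begin{equation}\label{test}
\|\Phi\|^2\ll\|\phi_{v_2}\|^2\ll R.
\end{equation}
For $\tau\geq\tau_0$, formula \eqref{wp} expresses $\WW_\sigma(\Phi;h(\tau))$ as a factor $\asymp e^{-\tau/2}$ times $\int p_\sigma\,d\nu_\tau$, where $\nu_\tau$ is a probability measure on $[\tau,\tau+1/R]$. Since $|h'(\tau)|\asymp h(\tau)$, we obtain from \eqref{planch}
\begin{equation}\label{lower}
\int_{\tau_0}^\infty e^{-\tau}\Big|\int p_\sigma\,d\nu_\tau\Big|^2d\tau\ll\|\Phi_\sigma\|^2.
\end{equation}

Suppose that $0<\kappa\leq T$, and take $R=CT$. By Lemma \ref{ode},
\[
\int p_\sigma\,d\nu_\tau=p_\sigma(\tau)+O\big(C^{-1}\|p_\sigma\|_{L^2(I)}\big).
\]
For a sufficiently large constant $C$, \eqref{lower} gives $\|p_\sigma\|_{L^2(I)}\ll\|\Phi_\sigma\|$. Hence $m_\sigma\ll(1+\kappa^{-1})\|\Phi_\sigma\|$. By \eqref{test}, the range $1\leq\kappa\leq T$ contributes $O(T)$ to \eqref{triple}. For $\kappa<1$ we take $T=1$, and Lemma \ref{eis} gives $m_\sigma\ll1$.

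If $\sigma$ is holomorphic, then $q-\kappa^2\geq25$ on $[\tau_0,\infty)$. The equation therefore has a basis consisting of a positive decreasing solution and a positive solution that is $\gg e^{5\tau}$. The left side of \eqref{lower} is finite, so $p_\sigma$ is a multiple of the decreasing solution. With $R=1$ it follows that $m_\sigma=|p_\sigma(\tau_0+2)|\ll\|\Phi_\sigma\|$. By \eqref{test}, this completes the proof of \eqref{triple}.

\emph{Conclusion.} Put
\[
Q(K,h)=\frac1{|h|}\int|\WW_\sigma(\Phi_K;h)|^2\,d\sigma.
\]
By \eqref{planch}, the inner product of $\nn(\alpha)\Phi_K^0$ with $\Phi_K^0$ is $\int e(\alpha h)Q(K,h)\,dh$. Taking complex conjugates, we find $Q(K,-h)=Q(K^*,h)$ almost everywhere.

Let $K$ be of type $(N,L,F)$, let $h>0$, and put $T=N/L$. By the choice of $\eta$, we have $P_\sigma(z/h)\ll(h/N)^{1/2}m_\sigma$ on the support of $K(\cdot,h)$. We estimate \eqref{wp} either directly or after applying $\Omega$, noting that $\Omega K\ll T^2$. This gives
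\begin{equation}\label{wbound}
\WW_\sigma(\Phi_K;h)\ll L(h/N)^{1/2}m_\sigma\big(1+|\kappa|/T\big)^{-2}.
\end{equation}
Only the support of $K(\cdot,h)$ and its derivatives in $z$ were used, so the same bound holds for $K^*$. Thus \eqref{triple} yields
\begin{equation}\label{slice}
Q(K,h)\ll L^2N^{-1}T=L
\end{equation}
for almost all real $h$, and $Q(K,h)=0$ for almost all $h$ outside a range $h\ll F$. Integration over $h$ proves the lemma.

\subsection{Proof of Lemma \ref{freq}}

Put $B_0=N^{-1/2}$. First let $B\leq B_0$, and in this case allow $F\leq\eta N/6$. Let $L=1/B$. After enlarging $F$ we may suppose that $F\geq N/L$, and we have to prove $J(F,B)\ll NF/L$.

Fix a smooth $V$ supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Fix a non-zero smooth $W\geq0$ supported in $[0,1/10]$, so that $|\hat W|\gg1$ on $[-1,1]$. The kernel
\[
K_x(z,h)=\omega\Big(\frac zN\Big)\omega\Big(\frac{z+h}N\Big)W\Big(\frac{z-x}L\Big)V\Big(\frac hF\Big)
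\]
is of type $(N,L,F)$, and it vanishes unless $x\ll N$. The factor in \eqref{dk} is at most $2$. Since $D\Phi_{K_x}^0=\Phi_{DK_x}^0$, Lemmas \ref{norm} and \ref{trace} give
\begin{equation}\label{horo}
\int_\R\int_1^2\int_0^1|\Phi_{K_x}^0(\nn(\alpha)\ay(y))|^2\,d\alpha\,dy\,dx\ll NLF.
\end{equation}
Let $\mu_{f,y}$ be the measure
\[
\mu_{f,y}=\sum_nb_y(n)b_y(n+f)\delta_n-c\,\mathbf 1_{f=0}\,\omega(zy/N)^2dz,
\]
where $\delta_n$ is the unit mass at $n$. Its Fourier transform at $-\beta$ is $A_y^0(f,\beta)$. By \eqref{four} and \eqref{mean}, for $|f|\leq F$ the $f$th Fourier coefficient in $\alpha$ of the function in \eqref{horo} is
\[
y\int W\Big(\frac{zy-x}L\Big)\,d\mu_{f,y}(z).
\]
By Parseval's identity in $\alpha$ and Plancherel's theorem in $x$, the left side of \eqref{horo} is $\gg L^2J(F,B)$. This proves the first case.

Now let $B>B_0$. The functions
\[
\varphi(f)=\max\big(0,1-|f|/(2F)\big),\qquad\psi(\beta)=\max\big(0,1-|\beta|/B_0\big)
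\]
have non-negative Fourier transforms. Write $b=b_y$ and consider
\[
\mathcal J_y(\beta_0)=\sum_f\varphi(f)\int\psi(\beta-\beta_0)|A_y(f,\beta)|^2\,d\beta.
\]
Opening the square gives
\[
\mathcal J_y(\beta_0)=\sum_{k\in\Z}\hat\psi(k)e(k\beta_0)\sum_{m,n}\varphi(m-n)\,b(n)b(n+k)\,b(m)b(m+k).
\]
The inner double sum is non-negative because $\varphi$ is positive definite. Hence $\mathcal J_y(\beta_0)\leq\mathcal J_y(0)$ for every real $\beta_0$.

We cover $[-B,B]$ by $O(B/B_0)$ intervals of length $B_0$. Since
\[
\int_\R|A_y(0,\beta)-A_y^0(0,\beta)|^2d\beta\ll N,
\]
the first case gives
\[
J(F,B)\ll\frac B{B_0}\big(J(2F,B_0)+N\big)\ll NB(F+N^{1/2}).
\]

\subsection{Proof of Theorem \ref{main} and Corollary \ref{weighted}}

Suppose first that $F\gg N$; this includes all cases with $N$ bounded. Here the classical argument for \eqref{jut} suffices. For fixed $v\in C_c^\infty(0,\infty)$, the boundedness of $\phi_v$ and \eqref{kir} give $\sum t(m)v(m/M)e(m\alpha)\ll M^{1/2}$. Summing over dyadic $M$, we obtain a weight $w$ equal to $1$ on $[N,3N+F]$ such that $\sum t(m)w(m)e(m\alpha)\ll F^{1/2}$. By Parseval's identity, for $N\leq x\leq2N$,
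\begin{align*}
\sum_{0\leq f\leq F}|\Delta_f^*(x,L)|^2&\leq\int_0^1\Big|\sum_{x<n\leq x+L}t(n)e(-n\alpha)\Big|^2\Big|\sum_mt(m)w(m)e(m\alpha)\Big|^2d\alpha\\
&\ll F\sum_{x<n\leq x+L}t(n)^2.
\end{align*}
The integral over $x$ is $O(NLF)$, and so is the contribution $c^2L^2N$ of the subtracted term.

In the remaining case Lemma \ref{freq} applies. For $N\leq x\leq2N$, $0\leq f\leq F$ and $1\leq y\leq2$ we have $\Delta_f(x,L)=\mu_{f,y}((x,x+L])$. By Plancherel's theorem the left side of \eqref{mainint} is
\begin{align*}
&\ll\int_1^2\sum_{0\leq f\leq F}\int_\R\min(L^2,\beta^{-2})|A_y^0(f,\beta)|^2\,d\beta\,dy\ll\sum_{j\geq0}\frac{L^2}{4^j}J\Big(F,\frac{2^j}L\Big)\\
&\ll NLF+\sum_{j\geq0}\min\big(N^2,2^{-j}N^{3/2}L\big)\ll NLF+N^2\log\big(1+LN^{-1/2}\big).
\end{align*}
This proves \eqref{mainint}. By subdivision the bound remains true for $N\gg1$ and $L\ll N$, with $x$ running over any range $x\asymp N$. We shall use it in this form.

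Let $0\leq r\leq\ell$. The sum of $t(m)t(m+f)$ over $n+M<m\leq n+M+r$ equals $\Delta_f(x,r')$, with $r'=\lfloor M+r\rfloor-\lfloor M\rfloor\leq2\ell$, for all $x$ with $\lfloor x\rfloor=n+\lfloor M\rfloor$. Hence Corollary \ref{weighted} follows from \eqref{mainint} by partial summation and Cauchy's inequality. The bound for $S(N,L,F)$ is the case $M=\ell=L$, $W_{n,f}=1$.

\subsection{Proof of Lemma \ref{normas}}

Let $T=N/L\to\infty$. As $K$ is supported in $h>0$, we have
\[
\|\Phi_K\|^2=\int_0^\infty\int|\WW_\sigma(\Phi_K;h)|^2\,d\sigma\,\frac{dh}h.
\]
By \eqref{triple} and \eqref{wbound}, the holomorphic $\sigma$ and those with $\kappa\leq T^{1/2}$ contribute $O(LFT^{-1/2})$. Those with $\kappa\geq CT$ contribute $O(LFC^{-3})$ for any $C\geq1$.

In the remaining range we use the asymptotic formula of Lemma \ref{ode}, with coefficients $|a_\sigma^\pm|\leq m_\sigma$. Define $\tau_h$ by $\sinh^2(\tau_h/2)=N/h$, and put $\xi=F/N+1/T$. For $h\asymp F$ and $z=N+Lr$ with $r\ll1$, the solution of $\sinh^2(\tau/2)=z/h$ satisfies
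\[
\tau=\tau_h+\frac rT+O\Big(\frac\xi T\Big),\qquad \sinh\tau=\frac{2N}h(1+O(\xi)).
\]
Therefore \eqref{wp} gives
\[
\WW_\sigma(\Phi_K;h)=V\Big(\frac hF\Big)L\Big(\frac h{2N}\Big)^{1/2}\bigg(\sum_\pm a_\sigma^\pm e^{\pm i\kappa\tau_h}\hat W\Big(\frac{\mp\kappa}{2\pi T}\Big)+O_C(\xi m_\sigma)\bigg).
\]
When we square and integrate, the cross terms are negligible, since one integration by parts gives $\int V(h/F)^2e^{2i\kappa\tau_h}dh\ll F/\kappa$. Using \eqref{triple} again, and letting $C$ tend to infinity slowly, we find that
\begin{equation}\label{qT}
\|\Phi_K\|^2=\big(\|V\|_2^2\,\Theta(T)+o(1)\big)LF,
\end{equation}
where
\[
\Theta(T)=\frac1{2T}\int_{\kappa_\sigma\geq1}\sum_\pm\Big|a_\sigma^\pm\hat W\Big(\frac{\mp\kappa_\sigma}{2\pi T}\Big)\Big|^2d\sigma
\]
and the integral runs over non-holomorphic $\sigma$. The point is that $\Theta(T)$ does not depend on $F$.

We evaluate $\Theta(T)$ by choosing $F=(NL)^{1/2}$, so that $L/F\to0$. Let $v_1(z)=V((z-N)/F)$ and $v_2(z)=W((z-N)/L)$. The kernel $v_1(z+h)v_2(z)$ differs from $K$ by $L/F$ times a kernel of type $(N,L,F)$ supported in $h>0$. By Lemma \ref{norm},
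\[
\|\Phi_K\|^2=\|\phi_{v_1}\overline{\phi_{v_2}}\|^2+o(LF)=\big\langle|\phi_{v_1}|^2,|\phi_{v_2}|^2\big\rangle+o(LF).
\]
Now $|\phi_{v_j}|^2=\Phi_{K_j}$, where $K_1$ is of type $(N,F,F)$ and $K_2$ is of type $(N,L,L)$. By \eqref{mean}, the product of their mean values is $c^2\|V\|_2^2\|W\|_2^2LF$. By \eqref{planch} and \eqref{slice},
\[
|\langle\Phi_{K_1}^0,\Phi_{K_2}^0\rangle|\leq\int_\R\big(Q(K_1,h)Q(K_2,h)\big)^{1/2}dh\ll L(FL)^{1/2}=o(LF).
\]
Comparison with \eqref{qT} shows that $\Theta(T)\to c^2\|W\|_2^2$, and the lemma follows.

\subsection{Proof of Lemma \ref{equi}}

Put $\delta=\varepsilon/4$ and $U=LF/N\gg N^{2\varepsilon}$. We shall compare the integral in the lemma with $\|\Phi_K\|^2$ by counting lattice points. The count is inaccurate for lattices with a very short vector, so we first show that these carry little mass.

\emph{The mass near the cusp.} Let $\mathcal B\subset X$ be the set of lattices containing a non-zero vector $(r,s)$ with $|r|\leq N^\delta$ and $|s|\leq2N^{2\delta}/U$. Let $v(z)=w((z-N)/L)$ with $w\in C_c^\infty(\R)$ fixed. We claim that
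\begin{equation}\label{cuspmass}
\int_{\mathcal B}|\phi_v|^4\ll LN^{1/2+\delta}\log N.
\end{equation}
The vector $(r,s)$ may be taken primitive. So, up to a null set, $\mathcal B$ is covered by the points $\nn(\alpha)\ay(y)\nb(u)$ with
\begin{equation}\label{region}
0\leq\alpha\leq1,\qquad y\geq\tfrac14U^2N^{-4\delta}\geq\tfrac14L^2N^{-1+\varepsilon},\qquad|u|\leq N^\delta y^{1/2}.
\end{equation}
The part $y\geq N^{100}$ is negligible, because $\|\phi_v\|_\infty\ll N^4$.

Let $v_u$ be the function attached by \eqref{kir} to the translate of $\phi_v$ by $\nb(u)$. We have
\[
\nb(-u)E\nb(u)=E+2uH-u^2D,\qquad\nb(-u)H\nb(u)=H-uD.
\]
By \eqref{actv}, the operators $E-2\pi iN$, $H$ and $D$ take $v$ to functions of the same shape, multiplied by $L$, $N/L$ and $N/L^2$ respectively. Since $\nb(u)$ acts unitarily, for $j\geq0$ and $k=0,1$ we get
\begin{equation}\label{vu}
\|(z-N)^jH^kv_u\|_2\ll_jL^{1/2}M^j\Big(\frac NL+\frac{|u|N}{L^2}\Big)^k,\qquad M=L+\frac{|u|N}L+\frac{u^2N}{L^2}.
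\end{equation}
Sobolev's inequality on unit intervals then gives
\begin{equation}\label{vupt}
v_u(z)\ll_jN(1+|u|)\big(1+|z-N|/M\big)^{-j}\qquad(|z|\geq1).
\end{equation}
In the region \eqref{region} we have, by \eqref{hyp},
\[
M\ll N^{-2\delta}\big((Ny)^{1/2}+y\big).
\]
If $2N\leq y\leq N^{100}$, then $|ny-N|\gg|n|N^{2\delta}M$ for all $n\neq0$. By \eqref{kir} and \eqref{vupt} this part is negligible as well.

The rest is covered by $O(\log N)$ ranges $Y\leq y\leq2Y$, $|u|\leq2N^\delta Y^{1/2}$, with $\frac14L^2N^{-1+\varepsilon}\leq Y\leq2N$. Fix $Y$ and $u$, and put
\[
Z=N^{-\delta}(NY)^{1/2},\qquad N'=N/Y,\qquad L'=L/Y.
\]
Then $N^\delta M\ll Z=o(N)$, $N'\geq1/2$ and $L'\ll N'^{1/2}$. By \eqref{vupt} we may, with negligible error, replace $v_u$ by its product $\tilde v$ with a smooth cut-off to $|z-N|\leq Z$. Put $\rho=|\tilde v|+L|\tilde v'|$. Since $u\ll L\ll Z$, \eqref{vu} shows that $\int\rho^2\ll L$. By Parseval's identity,
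\begin{equation}\label{l4}
\int_0^1\Big|y^{1/2}\sum_nt(n)\tilde v(ny)e(n\alpha)\Big|^4d\alpha\ll Y^2\sum_{0\leq f\leq N'^{1/2}}\Big|\sum_nt(n)t(n+f)g_f(n)\Big|^2,
\end{equation}
where $g_f(x)=\tilde v((x+f)y)\overline{\tilde v(xy)}$. We insert
\[
g_f(n)=\frac1{L'}\int_{n-L'}^n\big(g_f(x)+(x-n+L')g_f'(x)\big)\,dx.
\]
The inner sum on the right of \eqref{l4} is then
\[
\ll\frac1{L'}\int\rho((x+f)y)\rho(xy)\mathcal A_f(x)\,dx,\qquad\mathcal A_f(x)=|\Delta_f^*(x,L')|+\frac1{L'}\int_0^{L'}|\Delta_f^*(x,r)|\,dr.
\]
By Cauchy's inequality its square is
\[
\ll\frac1L\int\rho(z)^2\mathcal A_f(z/y)^2\,dz.
\]
We now average over $Y\leq y\leq2Y$; note that $\rho$ and $\mathcal A_f$ do not depend on $y$. By Theorem \ref{main}, the average of \eqref{l4} is
\[
\ll\frac{Y^2}{N'}\sum_{0\leq f\leq N'^{1/2}}\int_{x\asymp N'}\mathcal A_f(x)^2dx\ll Y^2\big(L'N'^{1/2}+L'^2\big)\ll L(NY)^{1/2}.
\]
The range of $(y,u)$ has measure $O(N^\delta Y^{-1/2})$ with respect to $y^{-2}dy\,du$. This proves \eqref{cuspmass}.

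Next we pass to $\Phi_K$, with $K$ as in \eqref{kwv}. Since $F\ll L$, we can write $K(z,h)=v_1(z+h)v_2(z)V(h/F)$ with real $v_1,v_2$ of the shape just considered. Then
\[
\Phi_K(g)=\int_\R F\hat V(F\alpha)\,(\phi_{v_1}\overline{\phi_{v_2}})(g\nn(\alpha))\,d\alpha,
\]
and hence
\[
|\Phi_K(g)|^2\ll\int_\R F|\hat V(F\alpha)|\,\big(|\phi_{v_1}|^4+|\phi_{v_2}|^4\big)(g\nn(\alpha))\,d\alpha.
\]
The part $|\alpha|>N^\delta/F$ is negligible. Put $U_1=UN^{-\delta}$, and let $\mathcal B_0$ be the set of lattices containing a non-zero vector $(r,s)$ with $|r|\leq N^\delta$ and $|s|\leq N^\delta/U_1$. As $U\leq F$, we have $\mathcal B_0\nn(\alpha)\subset\mathcal B$ for $|\alpha|\leq N^\delta/F$. Thus \eqref{cuspmass} gives
\begin{equation}\label{noescape}
\int_{\mathcal B_0}|\Phi_K|^2\ll LN^{1/2+\delta}\log N=o(LF).
\end{equation}

\emph{Thickening and counting.} Let
\[
\mathcal I(u)=\int_1^{1+\theta}\int_0^1|\Phi_K(\nn(\alpha)\ay(y)\nb(u))|^2\,d\alpha\,\frac{dy}{y^2}.
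\]
By \eqref{four}, the integral in the lemma is $\mathcal I(0)$. By \eqref{dk} and Lemma \ref{norm},
\[
\|D^j\Phi_K\|\ll U^{-j}(LF)^{1/2}\qquad(j=0,1,2).
\]
Lemma \ref{trace} gives $\mathcal I(0)\ll LF$. Applied to $\Phi_K(\cdot\,\nb(u))-\Phi_K$, it gives
\[
\big|\mathcal I(u)^{1/2}-\mathcal I(0)^{1/2}\big|\ll|u|\big(\|D\Phi_K\|+\|D^2\Phi_K\|\big)\ll\frac{|u|}U(LF)^{1/2}.
\]
Averaging over $|u|\leq U_1$ and folding the integral onto $X$, we obtain
\begin{equation}\label{fold}
\mathcal I(0)=\frac1{2U_1}\int_{-U_1}^{U_1}\mathcal I(u)\,du+o(LF)=\frac{\pi^2}{6U_1}\int_X|\Phi_K|^2\mathcal N+o(LF).
\end{equation}
Here $\mathcal N(g)$ is the number of primitive vectors of $\Z^2g$ in the trapezoid
\[
\{(r,s):(1+\theta)^{-1/2}\leq s\leq1,\ |r|\leq U_1s\},
\]
whose area is $U_1\theta/(1+\theta)$.

The domain of $(\alpha,y,u)$ is a union of $O(U_1)$ right translates of a fixed compact set. So $\mathcal N(g)\ll U_1$ for all $g$. If $g\notin\mathcal B_0$, we apply the map $(r,s)\mapsto(U_1^{-1/2}r,U_1^{1/2}s)$ and use Lemma \ref{lattice} with $R=2U_1^{1/2}$ and $\lambda\geq N^\delta U_1^{-1/2}$. This gives
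\[
\mathcal N(g)=\frac6{\pi^2}\,\frac{U_1\theta}{1+\theta}+O\big(U_1N^{-\delta}\log N\big).
\]
By \eqref{noescape} and \eqref{fold},
\[
\mathcal I(0)=\frac\theta{1+\theta}\|\Phi_K\|^2+o(LF),
\]
and Lemma \ref{normas} completes the proof.

\subsection{Proof of Theorem \ref{asym}}

After passing to subsequences, we may assume that either $L/F\to0$ or $L\gg F$.

\emph{The case $L/F\to0$.} Let
\[
G=\big\lceil F^{1/2}(L+N^{1/2+\varepsilon/2})^{1/2}\big\rceil.
\]
Then $L=o(G)$, $G=o(F)$ and $G^2\geq N^{1+\varepsilon}$. For integers $x,x'$ put
\[
\mathcal S(x,x')=\sum_{x<n\leq x+G}\ \sum_{x'<n'\leq x'+G}\Big|\sum_{l\sim L}t(n+l)t(n'+l)\Big|^2.
\]
Let $\mathcal D_\pm$ be the set of pairs with $N\mp G<x\leq2N\pm G$ and $F\mp G<x'-x\leq2F\pm G$. Both sets have $(1+o(1))NF$ elements, and by positivity
\[
\sum_{\mathcal D_-}\mathcal S(x,x')\leq G^2S(N,L,F)\leq\sum_{\mathcal D_+}\mathcal S(x,x').
\]
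Opening the square, we find
\[
\mathcal S(x,x')=\sum_{l,l'\sim L}\Delta^*_{|l-l'|}\big(x+\min(l,l'),G\big)\,\Delta^*_{|l-l'|}\big(x'+\min(l,l'),G\big).
\]
We substitute $\Delta_k^*=\Delta_k+cG\,\mathbf 1_{k=0}$ and sum over $\mathcal D_\pm$. The constant terms give $(c^2+o(1))G^2NLF$. By Theorem \ref{main}, the products of two factors $\Delta_k$ give
\[
\ll LF\sum_{0\leq k<L}\int_{x\asymp N}|\Delta_k(x,G)|^2dx\ll LF\big(NGL+N^2\log N\big)=o(G^2NLF).
\]
The mixed terms are $o(G^2NLF)$ by Cauchy's inequality. This proves the theorem in the first case.

\emph{The case $L\gg F$.} Fix a small $\theta>0$. We have
\begin{equation}\label{sint}
S(N,L,F)=\sum_{f\sim F}\int_{\lfloor N\rfloor+L+1}^{\lfloor2N\rfloor+L+1}|\Delta_f(x,L)|^2dx.
\end{equation}
Choose a smooth $W$ supported in $[0,1]$ which increases on $[0,\theta]$, equals $1$ on $[\theta,1-\theta]$ and decreases on $[1-\theta,1]$. Choose $V_\pm\in C_c^\infty(1/2,3)$ with $\|V_\pm\|_2^2=1+O(\theta)$ and
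\[
V_-(ry)^2\leq\mathbf 1_{(1,2]}(r)\leq V_+(ry)^2\qquad(r>0,\ 1\leq y\leq1+\theta).
\]
Put
\[
\mathcal X_+=[(1-\theta)N,(2+3\theta)N],\qquad\mathcal X_-=[(1+2\theta)N,(2-\theta)N].
\]
For large $N$ and $1\leq y\leq1+\theta$, the range of integration in \eqref{sint} contains $y^{-1}\mathcal X_-$ and is contained in $y^{-1}\mathcal X_+$.

We apply Lemma \ref{equi} with $\varepsilon/2$ in place of $\varepsilon$ and with $x_0\in\mathcal X_\pm$ in place of $N$. Integrating over $x_0$ and substituting $x_0=xy$, we get
\begin{multline}\label{smooth}
\frac1\theta\int_1^{1+\theta}\int_{y^{-1}\mathcal X_\pm}\sum_fV_\pm\Big(\frac{fy}F\Big)^2\Big|\sum_nt(n)t(n+f)W\Big(\frac{y(n-x)}L\Big)\Big|^2dx\,dy\\
=\big(c^2+O(\theta)+o(1)\big)NLF.
\end{multline}
The function $W(yr)$ is an average, with respect to a probability measure, of indicator functions of intervals $(r_1,r_2]$ with $0\leq r_1\leq\theta$ and $1-2\theta\leq r_2\leq1$. Hence $\Delta_f(x,L)$ differs from the inner sum in \eqref{smooth} by an average of
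\[
\Delta_f(x,r_1L)+\Delta_f\big(x+r_2L,(1-r_2)L\big).
\]
By Theorem \ref{main}, the square of this difference, summed over $1\leq f\leq3F$ and integrated over $x\asymp N$, is
\[
\ll\theta NLF+N^2\log N=(\theta+o(1))NLF,
\]
with an implied constant independent of $\theta$. By Minkowski's inequality we may therefore replace the inner sum in \eqref{smooth} by $\Delta_f(x,L)$, at the cost of $(O(\theta^{1/2})+o(1))NLF$. The two resulting expressions bound \eqref{sint} from above and from below. Thus
\[
S(N,L,F)=\big(c^2+O(\theta^{1/2})+o(1)\big)NLF,
\]
and the theorem follows on letting $\theta\to0$.

\begin{thebibliography}{99}

\bibitem{Ad} A. Adve, J. Bonifacio, P. Kravchuk, D. Maz\'a\v{c}, S. Pal, A. Radcliffe and G. Rogelberg, Weyl bound for trilinear periods via conformal bootstrap, arXiv:2508.20576.

\bibitem{BR1} J. Bernstein and A. Reznikov, Estimates of automorphic functions, Moscow Math. J. 4 (2004), 19--37.

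\bibitem{BR2} J. Bernstein and A. Reznikov, Subconvexity bounds for triple $L$-functions and representation theory, Ann. of Math. 172 (2010), 1679--1718.

\bibitem{BH} V. Blomer and G. Harcos, The spectral decomposition of shifted convolution sums, Duke Math. J. 144 (2008), 321--339.

\bibitem{EM} A. Eskin and C. McMullen, Mixing, counting, and equidistribution in Lie groups, Duke Math. J. 71 (1993), 181--209.

\bibitem{Go} A. Good, Cusp forms and eigenfunctions of the Laplacian, Math. Ann. 255 (1981), 523--548.

\bibitem{IM} A. Ivi\'c and Y. Motohashi, On some estimates involving the binary additive divisor problem, Quart. J. Math. Oxford 46 (1995), 471--483.

\bibitem{Ju} M. Jutila, The additive divisor problem and its analogs for Fourier coefficients of cusp forms. I, Math. Z. 223 (1996), 435--461.

\bibitem{Mont} H. L. Montgomery, Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis, Amer. Math. Soc., 1994.

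\bibitem{Mo} Y. Motohashi, A note on the mean value of the zeta and $L$-functions. XIV, Proc. Japan Acad. Ser. A 80 (2004), 28--33.

\bibitem{NPR} A. C. Nordentoft, Y. N. Petridis and M. S. Risager, Bounds on shifted convolution sums for Hecke eigenforms, arXiv:2103.01248.

\bibitem{Su} E. Suvitie, On the shifted convolution problem in mean, J. Number Theory 132 (2012), 2046--2064; arXiv:1202.3906.

\bibitem{Su2} E. Vehkalahti (n\'ee Suvitie), On the binary additive divisor problem in mean, J. Number Theory 177 (2017), 428--442; arXiv:1110.3950.

\end{thebibliography}

\end{document}
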